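\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\val}{val}
\newcommand{\Ask}{\mathrm{Ask}}
\newcommand{\Bit}{\mathrm{Bit}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Test}{\mathrm{Test}}

\title{Barriers to Basing Kernel Lower Bounds on $\cc{P}\neq\cc{NP}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
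\maketitle

\begin{abstract}
The standard lower bounds for polynomial kernels assume
$\cc{NP}\not\subseteq\cc{coNP}/\poly$. We prove that black-box arguments cannot
replace this assumption by $\cc{P}\ne\cc{NP}$, provided that {\sc sat} needs
circuits of size $2^{n^{\Omega(1)}}$. Under that proviso, every NP-hard problem
solvable in time $2^{\poly(k)}\poly(N)$, such as $k$-{\sc path} or
{\sc cnf-sat}, has a polynomial kernelization function that is useless as an
oracle: whatever decidable problem it helps to solve in time $T$ already has
circuits of size $\poly(T)$. Under the non-uniform Exponential Time Hypothesis
(ETH), this also rules out black-box proofs from $\cc{FPT}\ne\cc{W[1]}$ or from
ETH itself, and the kernel for {\sc cnf-sat} can have linearly many clauses.

We also prove an unconditional barrier for arguments that use the code of the
kernel. There is an oracle with a low-degree extension relative to which circuit
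satisfiability on $n$ variables has a kernel with $O(n\log^2n)$ wires, although
it requires time $2^{(1-o(1))n}$ and exponentially secure one-way functions
exist. Thus no relativizing or algebrizing argument bases kernel lower bounds on
any of these forms of hardness.
\end{abstract}

\section{Introduction}

Must a hard problem become easy if its instances can be shrunk? A
\emph{polynomial kernel} for a parameterized problem is a polynomial-time
algorithm that replaces an instance with parameter $k$ by an equivalent instance
of size $\poly(k)$. Kernels are the standard model of preprocessing in
parameterized complexity, and Harnik and Naor~\cite{HN10} showed that the closely
related notion of instance compression would have strong consequences in
cryptography. The general method for ruling out kernels is due to Bodlaender,
Downey, Fellows and Hermelin~\cite{BDFH09} and Fortnow and
Santhanam~\cite{FS11}, and was extended by Dell and van Melkebeek~\cite{DvM14}
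and Drucker~\cite{Dru15}. It shows that $k$-{\sc path}, {\sc cnf-sat}
parameterized by the number of variables, and many other problems have no
polynomial kernel unless $\cc{NP}\subseteq\cc{coNP}/\poly$.

The assumption $\cc{NP}\not\subseteq\cc{coNP}/\poly$ concerns the length of
proofs. It is not known to follow from the assumptions about running time that
support the rest of the field, namely $\cc{P}\ne\cc{NP}$,
$\cc{FPT}\ne\cc{W[1]}$ and the Exponential Time Hypothesis~\cite{IPZ01}. Whether
one of these can take its place is a basic open question. The answer is yes for
restricted kernels: Chen, Flum and M\"uller~\cite{CFM11} and Fernau et
al.~\cite{FFH20} exclude, for several problems and under $\cc{P}\ne\cc{NP}$,
polynomial kernels that essentially do not increase the parameter. For
unrestricted polynomial kernels of the problems above, no such result is known.

\subsection{Our contributions}

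We answer the question negatively for two classes of proofs. The first consists
of proofs that treat the kernel as a black box, as the arguments
in~\cite{BDFH09,FS11,DvM14,Dru15,CFM11,FFH20} do. Such a proof may use any fact
about the problems involved, including the Cook--Levin theorem, the PCP theorem
and the sparsification lemma. We show that \emph{a kernel can be correct on
every input and still be of no help to any algorithm}.

Below, $\cc{EXPT}$ is the class of parameterized problems solvable in time
$2^{k^{O(1)}}N^{O(1)}$ on instances of length $N$. A \emph{polynomial
kernelization function} is a polynomial kernel without the requirement of
efficiency. Hypothesis~\ref{hyp}(a) says that {\sc 3sat} with $m$ clauses needs
circuits of size $2^{m^{\Omega(1)}}$, and Hypothesis~\ref{hyp}(b) says that it
needs size $2^{\Omega(m)}$.

\begin{theorem}\label{thm:bb}
Assume Hypothesis~\ref{hyp}(a), and let $L\in\cc{EXPT}$ be NP-hard. There are a
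polynomial kernelization function $\K$ for $L$ and a constant $C$ with the
following property. Suppose that a decidable language $Q$ is decided by a
bounded-error algorithm with oracle $\K$, within a computable time bound
$\tau(x)\ge|x|$. Then for every $T$ there is a circuit of size $O(T^C)$, with no
oracle gates, that decides $Q$ on all $x$ with $\tau(x)\le T$.

If Hypothesis~\ref{hyp}(b) holds and $L$ is {\sc cnf-sat} parameterized by the
number $n$ of variables, then $\K$ can be chosen to output 3-CNF formulas with
$O(n)$ clauses.
\end{theorem}

\begin{corollary}\label{cor:bb}
Under Hypothesis~\ref{hyp}(a), the function $\K$ of Theorem~\ref{thm:bb}
satisfies $\text{\sc 3sat}\notin\cc{BPP}^\K$. Under Hypothesis~\ref{hyp}(b),
algorithms with oracle $\K$ moreover need time $2^{\Omega(m)}$ for {\sc 3sat}
with $m$ clauses, and cannot solve $k$-{\sc clique} in time $g(k)N^{O(1)}$ for
any function $g$.
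\end{corollary}

So a black-box proof that a kernel implies $\cc{P}=\cc{NP}$ would itself show,
with no kernel in hand, that Hypothesis~\ref{hyp}(a) is false. A black-box proof
that a kernel refutes ETH, or implies $\cc{FPT}=\cc{W[1]}$, would refute
Hypothesis~\ref{hyp}(b).

A proof might instead use the code of the kernel. For instance, it might apply
the kernel to a formula that describes a run of the kernel, or arithmetize such a
formula. Our second result covers these arguments as long as they
relativize~\cite{BGS75} or algebrize~\cite{AW09}, and it needs no assumption.

\begin{theorem}\label{thm:alg}
There is an oracle $A$ with an extension $\tA$ of individual degree two for which
the following hold.
\begin{enumerate}
\item[(i)] Every parameterized problem solvable in time $2^{k^{O(1)}}N^{O(1)}$
with polynomial-length queries to $\tA$ has a polynomial compression into a
language in $\cc{UP}^A\cap\cc{coUP}^A$, computable in polynomial time with oracle
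$A$. In particular, satisfiability of $\tA$-circuits with $n$ inputs reduces in
this way to satisfiability of an $A$-circuit with $O(n\log^2n)$ inputs and wires.
\item[(ii)] There is a function $f$, computable in polynomial time with oracle
$A$, such that for all large $n$ no $\tA$-circuit of size $2^{n/4}$ inverts $f$ on
a random $n$-bit input with probability $2^{-n/4}$.
\item[(iii)] For every $\eps>0$, no bounded-error algorithm with oracle $\tA$
decides satisfiability of $A$-circuits with $n$ inputs and size $N$ in time
$2^{(1-\eps)n}N^{O(1)}$.
\end{enumerate}
\end{theorem}

Part (i) includes OR-compression and AND-compression of satisfiability. By part
(iii), its number of inputs is optimal up to the logarithmic factors. In each
part the stronger oracle $\tA$ is on the side that works against us. The theorem
therefore holds with $\tA$ throughout, which gives an ordinary relativization
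barrier as well.

Both theorems are barriers. They do not decide whether a polynomial kernel for
{\sc cnf-sat} implies $\cc{P}=\cc{NP}$. They say that a proof would have to use
the kernel's code, and in a way that does not algebrize.

\subsection{Our techniques}

In both constructions the kernel solves the instance and outputs an
\emph{encryption} of the answer, with a security parameter tied to $k$. An
algorithm that runs in time $T$ then faces two kinds of instances. If $k$ is
small compared with $T$, it can break the encryption, but it could also have
solved the instance by exhaustive search. If $k$ is large, the output looks the
same whatever the answer is.

For Theorem~\ref{thm:bb} the ciphertexts must be instances of $L$, and we have
only worst-case hardness to work with. This is enough, because neither the oracle
nor a non-uniform simulator has to sample ciphertexts efficiently. The following
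lemma supplies them.

\begin{lemma}\label{lem:minimax}
Let $t$ be sufficiently large, let $\lambda\le2^{t/2}$, and let
$Y_0,Y_1\subseteq\bits^\lambda$ be disjoint. Suppose that no circuit of size
$2^{5t}$ is $0$ on $Y_0$ and $1$ on $Y_1$. Then there are distributions $D_0$ on
$Y_0$ and $D_1$ on $Y_1$ that no circuit of size $2^{2t}$ distinguishes with
advantage more than $2^{-t}$.
\end{lemma}

For Theorem~\ref{thm:alg} the ciphertexts are one-time pads whose keys are hidden
in the oracle. Here an algorithm can also evaluate the extension $\tA$, and one
such value depends on exponentially many ciphertexts. A second lemma removes this
difficulty.

\begin{lemma}\label{lem:ext}
Let $\F$ be a finite field and $m\ge1$. To each $Z\subseteq\F^m$ one can assign a
set $B(Z)\subseteq\bits^m$, increasing with $Z$ and of size at most $|Z|$, with
the following property. If $R$ is a uniformly random polynomial of individual
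degree at most two that agrees with $h:\bits^m\to\bits$ on $\bits^m$, then the
distribution of $R|_Z$ depends only on $h|_{B(Z)}$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lemmas}.

The main obstacle is that we cannot replace all the secure ciphertexts by dummies
at once. An instance with a large parameter has time to break the encryption used
for small parameters. In the relativized setting, instances of every parameter
also call the kernel on other instances, so the messages depend on the keys in a
circular way. We therefore replace the ciphertexts one parameter value at a time,
from the largest down. When we reach the value $j$, the larger values are already
dummies, and all remaining calls, including nested ones, can be solved by
exhaustive search at a cost far below the security of level $j$. To obtain
hardness against circuits, we make each replacement lose a small multiplicative
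factor, and we choose the key lengths so that these losses are summable.

\subsection{History of these results}

The closest earlier results are the lower bounds
of~\cite{BDFH09,FS11,DvM14,Dru15} and those for restricted kernels
in~\cite{CFM11,FFH20}. Our kernels increase the parameter, so they are consistent
with the latter. We know of no earlier barrier to weakening the assumption in the
former.

Several ingredients are borrowed. Lemma~\ref{lem:minimax} is the minimax argument
of Lipton and Young~\cite{LY94} and Impagliazzo~\cite{Imp95}.
Lemma~\ref{lem:ext} is a form of the adversary lemma of Aaronson and
Wigderson~\cite[Section~4]{AW09}, and Chen et al.~\cite{CCGOS23} use that lemma
to sample low-degree extensions lazily. Outputting a short encryption of the
result of a long computation is the idea behind homomorphic
encryption~\cite{Gen09}, and messages that depend on the keys were studied by
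Black, Rogaway and Shrimpton~\cite{BRS02}. We pass from many instances to
non-uniform hardness as in~\cite{Imp11,CGLQ20}. We also use the zero--one
argument familiar from random oracles~\cite{BG81} and Adleman's
derandomization~\cite{Adl78}.

\section{Preliminaries}

Logarithms are to base two. The \emph{size} of a circuit is the length of its
description in a standard encoding, so a circuit with $g$ wires has size between
$g$ and $O(g\log g)$. Algorithms are multitape Turing machines. The query tape is
erased after each oracle query, so the total length of the queries is at most the
running time.

\subsection{Kernels}

An instance of a parameterized problem $L$ is a pair $(x,k)$, with $k\ge1$
written in unary. Its length is $N=|x|+k$. We call $L$ NP-hard if {\sc 3sat}
reduces to it by a polynomial-time many-one reduction.

\begin{definition}
A \emph{polynomial kernelization function} for $L$ maps each instance $(x,k)$ to
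an instance of length $k^{O(1)}$ that belongs to $L$ if and only if $(x,k)$ does.
It is a \emph{polynomial kernel} if it is computable in polynomial time. A
\emph{polynomial compression} is defined like a polynomial kernel, except that
the output is an instance of some other fixed language.
\end{definition}

A compression into an NP language yields a kernel whenever $L$ is NP-hard, by
reducing the output back to $L$. The same is true relative to an oracle.

\subsection{Black-Box Proofs}

A \emph{black-box proof} that a kernel for $L$ implies $\cc{P}=\cc{NP}$ is a
proof that $\text{\sc 3sat}\in\cc{P}^\K$ for every polynomial kernelization
function $\K$ for $L$. Black-box proofs of other algorithmic conclusions are
defined in the same way. The algorithm may depend on $\K$, so this is a
permissive notion. For comparison, the argument of~\cite{BDFH09,FS11} shows that
$\cc{coNP}\subseteq\cc{NP}^\K/\poly$ for every such $\K$ when $L$ is
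$k$-{\sc path}.

\subsection{Oracles and Extensions}

An \emph{oracle} $A$ is a family of functions $A_m:\bits^m\to\bits$. An
\emph{extension} $\tA$ of $A$ consists of a polynomial $\tA_{m,\F}$ in $m$
variables for each $m$ and each finite field $\F$, which has degree at most two
in each variable and agrees with $A_m$ on $\bits^m$. A query to $\tA$ names $m$,
$\F$ and a point $z\in\F^m$, and returns $\tA_{m,\F}(z)$. We call $m$ the
\emph{arity} of the query. The length of a query is at least its arity, and
malformed queries return $0$. Oracle gates in circuits return a specified bit of
the answer.

This is the model of~\cite{AW09}, which allows any constant individual degree. We
make no claim about the variants in~\cite{IKK09,AB18}, which use multilinear
extensions.

A \emph{procedure} is a randomized oracle algorithm with no limit on its
computation. Its \emph{cost} is the largest possible total length of its queries.

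\subsection{The Hardness Assumption for the First Result}

Let $\Phi_m$ be the set of 3-CNF formulas with at most $m$ clauses, on the
variables $x_1,\dots,x_{3m}$, encoded by strings of a common length
$O(m\log m)$. Let $H(m)$ be the least size of a circuit that decides
satisfiability on $\Phi_m$.

\begin{hypothesis}\label{hyp}
\emph{(a)} There is $\gamma>0$ such that $H(m)>2^{m^\gamma}$ for all large $m$.
\quad\emph{(b)} There is $\delta>0$ such that $H(m)>2^{\delta m}$ for all large
$m$.
\end{hypothesis}

Part (b) is the non-uniform, almost-everywhere form of ETH, stated in terms of
clauses. It implies part (a). Neither is used in Section~\ref{sec:alg}.

\section{A Kernel That Is Useless as an Oracle}\label{sec:bb}

This section proves Theorem~\ref{thm:bb}. We first define a random kernelization
function. We then simulate any one oracle algorithm by a randomized circuit.
Finally we fix the randomness of both the circuit and the kernel.

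Fix an integer $b\ge1$ such that $L$ is decidable in time $2^{k^b}N^{O(1)}$, and
a reduction $\rho$ from {\sc 3sat} to $L$. For {\sc cnf-sat} take $b=1$ and let
$\rho$ be the identity. Let $a\ge1$ be an integer that depends only on $L$,
$\rho$ and $\gamma$, to be fixed in Section~\ref{sec:simulate}, and put
\[ t(k)=3a\,k^b. \]

\subsection{A Random Kernel}

\begin{claim}\label{claim:pairs}
For each $k$ there are distributions $D_{k,0}$ on no-instances and $D_{k,1}$ on
yes-instances of $L$, all of length $O(k^e)$, where the exponent $e$ does not
depend on $a$. For all large $k$, no circuit of size $2^{t(k)}$ distinguishes
them with advantage more than $2^{-t(k)}$.
\end{claim}

\begin{proof}
Let $t=t(k)$ be large and put $m=\lceil(5t)^{1/\gamma}\rceil$, so that
$H(m)>2^{5t}$. Apply Lemma~\ref{lem:minimax} to the unsatisfiable and the
satisfiable members of $\Phi_m$, and take the images of the two distributions
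under $\rho$, padded to a common length. A circuit of size $2^t$ composed with
$\rho$ has size at most $2^{2t}$, which gives the bound on the advantage. The
instances have length polynomial in $m$. For the finitely many remaining $k$, use
a fixed no-instance and a fixed yes-instance.
\end{proof}

Under Hypothesis~\ref{hyp}(b) we may take $m=\lceil5t/\delta\rceil$ instead. For
{\sc cnf-sat} the distributions are then supported on 3-CNF formulas with $O(k)$
clauses.

Define $\K$ at random as follows. Independently for each instance $(x,k)$, draw
$\K(x,k)$ from $D_{k,1}$ if $(x,k)\in L$, and from $D_{k,0}$ otherwise. Every
outcome is a polynomial kernelization function for $L$, with the size promised in
Theorem~\ref{thm:bb}.

\subsection{Simulating One Algorithm}\label{sec:simulate}

\begin{lemma}\label{lem:bbsim}
Let $M$ be a randomized oracle algorithm. For all large $T$ there are a circuit
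of size at most $T^{2a}$ and a distribution on its auxiliary inputs with the
following property. For every $x$ with $|x|\le T$, the circuit's acceptance
probability on $x$ is within $1/20$ of the probability, over $\K$ and the coins
of $M$, that $M^\K$ accepts $x$ within $T$ steps.
\end{lemma}

\begin{proof}
For $0\le j\le T$ we define a circuit $C_j$. Its auxiliary inputs are $T$ coins
and instances $U_{i,k,\beta}$, for $1\le i,k\le T$ and $\beta\in\bits$. The
circuit runs $M$ on $x$ for $T$ steps. A repeated query receives the same answer
as before. If the $i$th query is new and has parameter $k$, there are two cases.
\begin{itemize}
\item If $k\le j$, the circuit computes the bit $\beta$ that says whether the
query is in $L$, using the algorithm for $L$, and answers $U_{i,k,\beta}$.
\item If $k>j$, it answers $U_{i,k,0}$.
\end{itemize}
For large $T$, each $U_{i,k,\beta}$ has length at most $T^{e+1}$. The circuit
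contains $T$ copies of a computation of length $2^{j^b}T^{O(1)}$, together with
the simulation of $M$ and some table lookups. Hence there is a constant $a$,
determined by $e$ and the algorithm for $L$, such that $C_j$ has size at most
$(T2^{j^b})^a$ once $T$ is large enough in terms of $M$. This is our choice of
$a$. It is not circular, because $e$ does not depend on $a$.

Let $p_j$ be the probability that $C_j$ accepts $x$ when the coins are uniform
and each $U_{i,k,\beta}$ is drawn independently from $D_{k,\beta}$. Every query
has parameter at most $T$, and each $U_{i,k,\beta}$ serves at most one distinct
query. So $p_T$ is the probability that $M^\K$ accepts $x$ within $T$ steps.

Put $j_0=\lfloor(\log T)^{1/b}\rfloor$ and let $j_0<j\le T$, so that
$T<2^{j^b}$. Suppose that in $C_j$ we draw $U_{1,j,1},\dots,U_{T,j,1}$ from
$D_{j,0}$ in place of $D_{j,1}$. Then every new query with parameter $j$ receives
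a fresh sample from $D_{j,0}$, and the acceptance probability becomes $p_{j-1}$.
Make these $T$ changes one at a time. After $x$ and all the other auxiliary
inputs are fixed, $C_j$ becomes a circuit of size $O(2^{2aj^b})\le2^{t(j)}$ in the
one sample being changed. Claim~\ref{claim:pairs} therefore gives
\[ |p_j-p_{j-1}|\le T\,2^{-t(j)}\le 2^{-2j^b}. \]
The sum of these bounds over $j>j_0$ tends to $0$ as $T$ grows. So $C_{j_0}$ is
the required circuit, and its size is at most $T^{2a}$.
\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:bb}]
Fix an algorithm $M$, a decidable language $Q$ and a computable bound
$\tau(x)\ge|x|$. Let $\mathcal E$ be the event that $M^\K$ decides $Q$ within time
$\tau$, with error at most $1/3$. We show that if $\Pr[\mathcal E]>0$, then $Q$
has the circuits described in the theorem, with $C=2a+2$. That conclusion does
not mention $\K$, and there are only countably many triples $(M,Q,\tau)$. It
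follows that almost every $\K$ satisfies the theorem.

Suppose $\Pr[\mathcal E]>0$. By L\'evy's zero--one law, there is a choice of
finitely many values of $\K$, of positive probability, conditioned on which
$\mathcal E$ has probability at least $9/10$. Let $M'$ be $M$ with these values
built in. The other values of $\K$ are independent of them. So for every $x$,
with probability at least $\frac9{10}\cdot\frac23=\frac35$ over $\K$ and its
coins, $M'$ gives the correct answer within $O(\tau(x))$ steps.

By Lemma~\ref{lem:bbsim}, there is a randomized circuit of size $O(T^{2a})$ that
is correct with probability at least $11/20$ on each $x$ with $\tau(x)\le T$.
There are fewer than $2^{T+1}$ such $x$. By Hoeffding's inequality and a union
bound, the majority of $O(T)$ independent copies is correct on all of them with
positive probability. Fixing the auxiliary inputs gives a circuit of size
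$O(T^{2a+2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bb}]
If $\text{\sc 3sat}\in\cc{BPP}^\K$, then Theorem~\ref{thm:bb} gives
$H(m)\le m^{O(1)}$, contrary to Hypothesis~\ref{hyp}(a). An algorithm with oracle
$\K$ and running time $2^{\eps m}\poly(m)$ gives $H(m)=O(2^{2\eps Cm})$. This
contradicts Hypothesis~\ref{hyp}(b) when $\eps<\delta/(2C)$.

For the last statement we use the standard reduction (see~\cite{CHKX06}). Split
the clauses into $k$ groups of at most $\lceil m/k\rceil$ clauses. Create a vertex
for each satisfying assignment of each group, and join compatible assignments of
different groups. The graph has at most $k\,8^{\lceil m/k\rceil}$ vertices, and it
has a $k$-clique exactly when the formula is satisfiable. For a large enough
constant $k$, an algorithm with running time $g(k)N^{O(1)}$ would thus solve
{\sc 3sat} in time $2^{\eps m}\poly(m)$.
\end{proof}

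\section{The Algebrization Barrier}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}. We define a random pair $(A,\tA)$ for
which part (i) always holds. We then show that $\tA$ can be simulated with
queries to a random function $f$ alone, and deduce that parts (ii) and (iii) hold
with probability one.

\subsection{The Oracle}

Put $\ell(k)=k\lceil\log(k+1)\rceil^2$. This function is strictly increasing, and
$\sum_k1/\ell(k)$ converges.

\begin{definition}
A \emph{job} is a triple $J=(P,k,s)$, where $P$ is a deterministic oracle machine
whose description has length at most $s$, $1\le k\le s$ and $s\ge100$. We call
$k$ its \emph{level}. Its \emph{value} $\val(J)$ is found by running $P$ on the
empty input with oracle $\tA$. The value is $1$ if $P$ accepts within $2^ks$
steps without attempting a query longer than $s$, and $0$ otherwise.
\end{definition}

Choose the following \emph{tables} uniformly and independently:
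\begin{itemize}
\item a length-preserving function $f$ on binary strings;
\item for each $k$ and $r\in\bits^{\ell(k)}$, a bit $\key(r)$ and a string
$\loc(r)\in\bits^{\ell(k)}$;
\item for each job $J$ of level $k$, a string $r_J\in\bits^{\ell(k)}$ and a spare
bit $g_J$.
\end{itemize}
The \emph{ciphertext} of $J$ is
\[ c_J=\bigl(r_J,\ \val(J)\oplus\key(r_J)\bigr). \]
The oracle $A$ has three parts, distinguished by a prefix, and is $0$ on all
other strings.
\begin{enumerate}
\item On $(x,i)$ it returns the $i$th bit of $f(x)$.
\item On $(r,w,\beta)$, encoded in $2|r|+O(1)$ bits, it returns $1$ if and only if
$w=\loc(r)$ and $\beta=\key(r)$.
\item On $(J,i)$, where $J=(P,k,s)$, it returns the $i$th bit of $c_J$. This pair
is padded so that its encoding has exactly $s^2$ bits.
\end{enumerate}
Let $\tA_{m,\F}$ be the multilinear extension of $A_m$ plus a \emph{mask}, which
is a uniformly random polynomial of individual degree at most two that vanishes
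on $\bits^m$. The masks are independent of each other and of the tables. Given
$A_m$, the polynomial $\tA_{m,\F}$ is thus a uniformly random extension of it.

A job encoded with $m$ bits makes only queries of length at most $\sqrt m$. So
$A_m$ is determined by the tables and the masks of smaller arity, and the
definition is a valid induction on $m$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(i)]
Suppose that a problem is solved by a machine that runs in time
$2^{k^b}N^{O(1)}$ and makes queries of length $N^{O(1)}$. Given an instance, build
it into the machine to get $P$. For a suitable $s=N^{O(1)}$, the triple
$J=(P,k^b,s)$ is a job whose value is the answer. Read its ciphertext
$c_J=(r,\beta)$ from $A$ and output it. It has $\ell(k^b)+1$ bits.

The answer is $1$ exactly when $\key(r)=\beta\oplus1$, that is, when some $w$
satisfies $A(r,w,\beta\oplus1)=1$. It is $0$ exactly when some $w$ satisfies
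$A(r,w,\beta)=1$. In both cases $w$ is unique, so the target language is in
$\cc{UP}^A\cap\cc{coUP}^A$.

For satisfiability of an $\tA$-circuit with $n$ inputs, exhaustive search is a
job of level $n$. The output can be written as the circuit
$w\mapsto A(r,w,\beta\oplus1)$, which has $\ell(n)$ inputs and $O(\ell(n))$
wires.
\end{proof}

\subsection{Removing the Oracle}

\begin{lemma}\label{lem:sim}
There is a function $\eta=\eta(T)$, tending to $0$, such that the following holds
for all large $T$. For every procedure $M$ of cost at most $T$ there is a
procedure $S$ that runs $M$ and answers its queries using at most $T^{1+\eta}$
evaluations of $f$, and no other oracle. For every fixed $f$, every set $E$ of
outputs and every $u\ge0$,
\[
 \Pr\bigl[M^{\tA}\in E\bigr]\le
 2^{\eta u}\Bigl(\Pr\bigl[S^f\in E\bigr]+\frac{2^{-u}}{T}\Bigr).
\]
On the left, the probability is over the other tables, the masks and the coins of
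$M$.
\end{lemma}

The proof occupies the rest of this subsection.

\paragraph{The hybrid worlds.}
\emph{World $j$} is defined like $(A,\tA)$, except that every job of level greater
than $j$ has the dummy ciphertext $(r_J,g_J)$. The values of jobs are computed
relative to the oracle of that world. Let $p_j$ be the probability that $M$
outputs an element of $E$ in world $j$. A job encoded with at most $T$ bits has
level at most $T$. By induction on the arity, world $T$ therefore agrees with the
original oracle on all arities up to $T$, and $p_T=\Pr[M^{\tA}\in E]$.

We access the tables through $f$ and two kinds of calls. The call $\Test(r,w)$
returns $\key(r)$ if $w=\loc(r)$, and $\bot$ otherwise. The call $\Enc(J,v)$
returns $(r_J,v\oplus\key(r_J))$ if the level of $J$ is \emph{live}, and
$(r_J,g_J)$ otherwise.

\paragraph{A lazy procedure.}
For $j\ge1$, the procedure $M_j$ runs $M$ and answers its queries by the
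following two routines. For each pair $(m,\F)$ it keeps the set $Z_{m,\F}$ of
points asked so far. It stores all answers, bits and ciphertexts that it obtains,
and reuses them when they are requested again.

\begin{description}
\item[$\Ask(m,\F,z)$.] Add $z$ to $Z=Z_{m,\F}$. Call $\Bit(w)$ for each $w$ that
has just entered the set $B(Z)$ of Lemma~\ref{lem:ext}. Let $R$ be a uniformly
random extension of any Boolean function that agrees with the stored bits on
$B(Z)$. Draw the answer from the distribution of $R(z)$, conditioned on $R$
taking the stored values on $Z\setminus\{z\}$.
\item[$\Bit(w)$.] If $w$ is in part 1 or part 2 of the oracle, use one call to $f$
or to $\Test$. Suppose $w=(J,i)$ and the ciphertext of $J$ is not yet stored. If
the level of $J$ is at most $j$, run $J$, answering its queries with $\Ask$, and
let $v$ be the result. Otherwise let $v=0$. Obtain the ciphertext from
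$\Enc(J,v)$, and return its $i$th bit. On any other string return $0$.
\end{description}

By Lemma~\ref{lem:ext}, the distribution used in $\Ask$ does not depend on the
choice of the Boolean function. The conditioning event has positive probability,
because $B(Z\setminus\{z\})\subseteq B(Z)$. Nested calls have smaller arity, so
the recursion terminates and does not change $Z$ while $z$ is being processed.

\begin{claim}\label{claim:lazy}
Let $j'\le j$, and let the live levels be $1,\dots,j'$. For every fixed choice of
the tables, the output of $M_j$ has the same distribution as the output of $M$ in
world $j'$.
\end{claim}

The proof is in Appendix~\ref{app:lazy}.

\begin{claim}\label{claim:cost}
The procedure $M_j$ makes at most $Q_j=2T\,2^{j\log\log T}$ calls to $f$, $\Test$
and $\Enc$ together.
\end{claim}

\begin{proof}
At all times $|B(Z_{m,\F})|\le|Z_{m,\F}|$. So we can charge each call of $\Bit$ to
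a different call of $\Ask$ of the same arity. Arrange the calls of $\Ask$ in a
forest. The roots are the queries of $M$. The children of a query are the queries
made by the job, if any, that is run during the call of $\Bit$ charged to it.

Suppose that a query of length $\lambda$ has children, made by a job $(P,k,s)$.
Then $s^2\le\lambda$ and $k\le j$. Each child has length at most
$s\le\sqrt\lambda$, and their total length is at most $2^ks\le2^j\lambda$. Hence
the queries at depth $i$ have length at most $T^{2^{-i}}$ each, and total length
at most $T2^{ji}$. A query with children has length at least $10^4$, so the depth
is at most $\log\log T$. Summing over the depths, there are at most $Q_j$ queries.
Each call of $\Bit$ makes at most one call to the tables directly.
\end{proof}

\paragraph{Switching one level.}
The next claim compares two experiments that differ only in whether a single
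level is live.

\begin{claim}\label{claim:pad}
Fix a level $k$ and write $\ell=\ell(k)$. Consider a randomized algorithm that
sees the tables of level $k$ only through at most $Q$ calls to $\Test$ and $\Enc$,
and submits each job at most once, where $2\le Q\le2^{\ell/4}$. For every set $E$
of outputs and every integer $L\ge0$,
\[
 \Pr_{\mathrm{live}}[E]\le2^L\Pr_{\mathrm{not\ live}}[E]+2^{-\ell(L+1)/2}.
\]
\end{claim}

\begin{proof}
By averaging we may assume that the algorithm is deterministic. Call an $\Enc$
call \emph{lucky} if its string $r_J$ has appeared in an earlier call, either as
the string of another job or as the first argument of $\Test$. Call $\Test(r,w)$
\emph{lucky} if it is the first call with this $r$ that does not return $\bot$.

Given the past, $r_J$ is uniform, and an undiscovered $\loc(r)$ is uniform among
the strings not yet tried. So in either experiment a call is lucky with
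conditional probability at most $\max\{Q2^{-\ell},1/(2^\ell-Q)\}=Q2^{-\ell}$. The
probability of more than $L$ lucky calls is therefore at most
\[ \binom Q{L+1}(Q2^{-\ell})^{L+1}\le2^{-\ell(L+1)/2}. \]

Now compare the probabilities of a fixed transcript in the two experiments, one
call at a time. The string $r_J$ has the same conditional distribution in both,
and so does the event that $\Test$ returns $\bot$. In an $\Enc$ call that is not
lucky, $\key(r_J)$ is independent of the past, so the last bit is uniform in both
experiments. A repeated successful $\Test$ call has a determined answer in both.
In a lucky call, the returned bit is uniform when the level is not live, so its
probability when the level is live is at most twice as large. Thus a transcript
with at most $L$ lucky calls is at most $2^L$ times as likely when the level is
live. Sum over the transcripts whose output is in $E$.
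\end{proof}

\paragraph{Combining the levels.}
Put $j_0=\lceil\log T/(\log\log T)^{3/2}\rceil$. For large $T$ and all $j\ge j_0$
we have $\ell(j)\ge j(\log\log T)^2/2$. Hence both $\log T$ and $j\log\log T$ are
$o(\ell(j))$, uniformly in $j\ge j_0$. It follows that, for large $T$,
\begin{equation}\label{eq:params}
 Q_j\le2^{\ell(j)/4}\quad(j\ge j_0),\qquad
 \sum_{j>j_0}2^{-\ell(j)/4}\le\frac1T,\qquad
 Q_{j_0}=T^{1+o(1)}.
\end{equation}

Let $j_0<j\le T$. By Claim~\ref{claim:lazy}, $p_j$ and $p_{j-1}$ are the
probabilities that the \emph{same} procedure $M_j$ outputs an element of $E$,
when levels $1,\dots,j-1$ are live and level $j$ is respectively live or not
live. Regard the tables of the other levels as internal randomness of $M_j$, and
apply Claim~\ref{claim:pad} with $L_j=\lfloor4u/\ell(j)\rfloor$. Since
$\ell(j)(L_j+1)\ge\max\{4u,\ell(j)\}\ge2u+\ell(j)/2$, we obtain
\[ p_j\le2^{L_j}p_{j-1}+2^{-u}\,2^{-\ell(j)/4}. \]
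Iterating this inequality and using~\eqref{eq:params},
\[
 p_T\le2^{\sum_{j>j_0}L_j}\Bigl(p_{j_0}+\frac{2^{-u}}T\Bigr),
 \qquad\text{where}\qquad
 \sum_{j>j_0}L_j\le u\sum_{j>j_0}\frac4{\ell(j)}.
\]
The last sum is the tail of a convergent series, so it tends to $0$ as $T$ grows.

Let $S$ be the procedure $M_{j_0}$ with levels $1,\dots,j_0$ live, which samples
all tables other than $f$ by itself. Then $\Pr[S^f\in E]=p_{j_0}$, and $S$
evaluates $f$ at most $Q_{j_0}=T^{1+o(1)}$ times. This proves
Lemma~\ref{lem:sim}.\qed

\subsection{Hardness Survives}

We need one fact about the random function $f$. Suppose that a procedure chooses
distinct $y_1,\dots,y_q\in\bits^n$ before making any query, and then evaluates
$f$ at most $Q$ times. Count its $q$ answers as further evaluations. Each
evaluation at a new point lands in $\{y_1,\dots,y_q\}$ with probability at most
$q2^{-n}$, given the past. So
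\begin{equation}\label{eq:invert}
 \Pr[\text{it outputs preimages of all the }y_i]
 \le\binom{Q+q}{q}\Bigl(\frac q{2^n}\Bigr)^q
 \le\Bigl(\frac{e(Q+q)}{2^n}\Bigr)^q.
\end{equation}
Let $G_n$ be the event that no $n$-bit string has more than $n$ preimages under
$f$. It fails with probability at most $2^n/(n+1)!$. By the Borel--Cantelli
lemma, almost surely $G_n$ holds for all large $n$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(ii)]
Put $q=\lfloor2^{n/4}\rfloor$ and $\theta=2^{-n/4}$, and fix an oracle circuit
$C$ of size at most $2^{n/4}$. Let $\mathcal B_C$ be the event that $G_n$ holds
and that $C^{\tA}$ inverts $f$ on a random $n$-bit input with probability at least
$\theta$.

Let $M$ choose $q$ distinct uniformly random strings $y_i\in\bits^n$, run $C$ on
each, and output the strings and the results. Its cost is at most
$T=\lceil2^{n/2}\rceil$. We say that $M$ \emph{succeeds} if every result is a
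preimage. On $\mathcal B_C$, the circuit inverts at least $\theta2^n/n\ge2q$
different strings, so $M$ succeeds with probability at least $(\theta/2n)^q$.

On the other hand, apply Lemma~\ref{lem:sim} with $u=nq$ for each $f$, and average
over $f$. By~\eqref{eq:invert}, the procedure $S$ succeeds with probability at
most $2^{-(1/2-o(1))nq}$. Hence $M$ succeeds with probability at most
\[
 2^{o(nq)}\bigl(2^{-(1/2-o(1))nq}+2^{-nq}\bigr)=2^{-(1/2-o(1))nq}.
\]
Dividing by $(\theta/2n)^q$ gives $\Pr[\mathcal B_C]\le2^{-(1/4-o(1))nq}$,
uniformly in $C$. There are at most $2^{q+1}$ circuits, so the probability that
some $\mathcal B_C$ occurs is summable in $n$. The Borel--Cantelli lemma shows
that (ii) holds almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(iii)]
Fix a rational $\eps\in(0,1)$ and an algorithm clocked at
$2^{(1-\eps)n}N^{O(1)}$ steps. Let $M$ choose a uniform $y\in\bits^n$ and search
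for a preimage one bit at a time. To do so, it runs the algorithm, with its error
reduced by repetition, on $A$-circuits that test whether $f(x)=y$ and $x$ has a
given prefix. These circuits have $n$ inputs and size $\poly(n)$. For large $n$,
the cost of $M$ is at most $T=\lceil2^{(1-\eps/2)n}\rceil$.

If the algorithm is correct relative to $(A,\tA)$ and $G_n$ holds, then at least
$2^n/n$ strings have preimages, and $M$ succeeds with probability at least
$1/(2n)$. But Lemma~\ref{lem:sim} with $u=0$, together with~\eqref{eq:invert} for
$q=1$, bounds the success probability of $M$, averaged over the oracle, by
\[ \frac{e(T^{1+\eta}+1)}{2^n}+\frac1T=2^{-\Omega(n)}. \]
By Markov's inequality and the Borel--Cantelli lemma, the algorithm is almost
surely incorrect. There are countably many choices of $\eps$ and of the clocked
algorithm, so (iii) holds almost surely.
\end{proof}

Any outcome for which (ii) and (iii) both hold proves Theorem~\ref{thm:alg}.

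\appendix

\section{Two Lemmas on Indistinguishability}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
Both sets are nonempty, since otherwise a constant circuit would separate them.
Put $\eps=2^{-t}$ and consider the following finite zero-sum game. One player
picks a pair $(y_0,y_1)\in Y_0\times Y_1$. The other picks a function $C$ that is
computed by a circuit of size at most $2^{2t}$, or is the negation of such a
function, and receives $C(y_1)-C(y_0)$.

If the value of the game is at most $\eps$, take an optimal mixed strategy of the
first player. Its two marginals are the required distributions.

Suppose that the value exceeds $\eps$. By the minimax theorem, there is a random
$C$ such that $\mathbb E\,C(y_1)-\mathbb E\,C(y_0)>\eps$ for every pair. So there
is a number $\theta$ such that $\mathbb E\,C(y)>\theta+\eps/2$ on $Y_1$ and
$\mathbb E\,C(y)<\theta-\eps/2$ on $Y_0$. Draw $q=4(\lambda+1)2^{2t}$ independent
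copies of $C$. By Hoeffding's inequality, for each $y$ their average differs from
$\mathbb E\,C(y)$ by $\eps/2$ or more with probability at most
$2e^{-q\eps^2/2}<2^{-\lambda}$. Hence for some choice of the copies, comparing
their average with $\theta$ separates $Y_0$ from $Y_1$. This takes a circuit of
size $O(t\,q\,2^{2t})=O(t\lambda2^{4t})$, which is at most $2^{5t}$ for large $t$.
That contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Let $V(Z)$ be the space of multilinear polynomials over $\F$ that vanish on $Z$.
Let $B(Z)$ be the set of points of $\bits^m$ at which every member of $V(Z)$
vanishes. Enlarging $Z$ shrinks $V(Z)$, and so enlarges $B(Z)$. A multilinear
polynomial is determined by its values on $\bits^m$. Therefore
\[ 2^m-|Z|\le\dim V(Z)\le2^m-|B(Z)|, \]
which gives $|B(Z)|\le|Z|$.

For each $w\in\bits^m\setminus B(Z)$, choose $q_w\in V(Z)$ with $q_w(w)=1$. Let
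$p_w$ be the product of $q_w$ and the multilinear indicator polynomial of $w$.
Then $p_w$ has individual degree at most two. It equals $1$ at $w$, and it
vanishes on $Z$ and on the rest of $\bits^m$.

If $h$ and $h'$ agree on $B(Z)$, then adding
$\sum_{w\notin B(Z)}(h'(w)-h(w))\,p_w$ is a bijection from the extensions of $h$
to the extensions of $h'$. This bijection does not change any value on $Z$.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:alg}}\label{app:lazy}

\begin{proof}[Proof of Claim~\ref{claim:lazy}]
Fix the tables and the coins of $M$. Define the \emph{eager} run to be the same as
$M_j$, except that $\Ask$ returns the true value of $\tA$ in world $j'$ instead of
drawing an answer. In the eager run $M$ receives true answers, so its output is
that of $M$ in world $j'$.

A \emph{transcript} is the list of all calls of $\Ask$, nested ones included,
together with their answers. It determines the whole run, including the stored
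bits and the output. So it suffices to show that every transcript $\sigma$ that
has positive probability for $M_j$ has the same probability in the eager run.

Let $Z_{m,\F}$ denote the final sets in $\sigma$. Let $\pi_{m,\F}$ be the
probability that a random extension of a function that agrees with the stored
bits on $B(Z_{m,\F})$ takes the recorded values on $Z_{m,\F}$. This is well
defined by Lemma~\ref{lem:ext}. The same lemma, applied to each initial segment of
$Z_{m,\F}$, shows that the conditional probabilities used by $\Ask$ for the pair
$(m,\F)$ multiply to $\pi_{m,\F}$. Thus $M_j$ produces $\sigma$ with probability
$\prod_{m,\F}\pi_{m,\F}$.

The eager run produces $\sigma$ exactly when $\tA$ agrees with all the recorded
answers. Let $\mathcal E_m$ be the event that it agrees with those of arity at
most $m$. Condition on any masks of arity less than $m$ for which
$\mathcal E_{m-1}$ holds. These masks determine $A_m$, and we claim that every
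stored bit of length $m$ is a true bit of $A_m$.

This is immediate for parts 1 and 2 of the oracle. It also holds for jobs of level
greater than $j'$, whose ciphertexts are read directly from the tables. A job of
level at most $j'\le j$ was run in $\sigma$. Its queries had arity less than $m$,
so they received true answers, and the computed result is the value of the job in
world $j'$. Its stored ciphertext is therefore correct too.

The masks of arity $m$ are independent of each other and of the conditioning.
Hence $\Pr[\mathcal E_m\mid\mathcal E_{m-1}]=\prod_\F\pi_{m,\F}$. Multiplying over
$m$ shows that the eager run also produces $\sigma$ with probability
$\prod_{m,\F}\pi_{m,\F}$.
\end{proof}

\end{document}
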